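# The sharp second order Caffarelli–Kohn–Nirenberg inequality and its stability from one Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of Duong and Nguyen: the sharp weighted second order Caffarelli–Kohn–Nirenberg inequality, and the stability of the second order uncertainty principle. Both come from pairing $\Delta u$ with $x\cdot\nabla u+mu$. One value of $m$ gives the inequality. A second value, with one completed square for radial functions, gives stability with the optimal constant. The only result we quote is the Poincaré inequality on the sphere.

## 1. Introduction

Functions are real valued, $r=|x|$ and $D=x\cdot\nabla$. Unmarked integrals are over $\mathbb R^n$. Throughout we assume, as in [DN], that
$$
n\ge1,\qquad n-2\alpha>0,\qquad n+2\alpha>0,\qquad n+2+4\alpha>0. \tag{1}
$$
Put
$$
p=n+2\alpha,\qquad q=2+2\alpha,\qquad K=\frac{p+q}{2}=\frac{n+4\alpha+2}{2},
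$$
and define the quadratic forms
$$
A(u)=\int r^{-2\alpha}(\Delta u)^2,\qquad B(u)=\int r^{2\alpha+2}|\nabla u|^2,\qquad C(u)=\int|\nabla u|^2,
$$
$$
R(u)=\int r^{2\alpha}(Du)^2,\qquad M(u)=\int r^{2\alpha}u^2 .
$$
Note that $R\le B$, with equality for radial functions. Let $H$ be the completion of $C_c^\infty(\mathbb R^n)$ in the norm $(A+B)^{1/2}$. This is the space $H^2_{\alpha,-2-2\alpha}(\mathbb R^n)$ of [DN].

### Results

The main inequality of Duong and Nguyen [DN, Theorem 1.1] is the following.

**Theorem 1.** *For every $u\in H$,*
$$
A(u)\,R(u)\ge K^2\,C(u)^2 .
$$
*If $\alpha>-1$, the constant is sharp and is attained by $U=\exp(-r^q/q)\in H$.*

For $\alpha>-1$, let $E=\{cU(\lambda\,\cdot):c\in\mathbb R,\ \lambda>0\}$ and
$$
d(u)^2=\inf_{\varphi\in E}C(u-\varphi),\qquad
d_*(u)^2=\inf_{\varphi\in E,\ C(\varphi)=C(u)}C(u-\varphi).
$$

**Theorem 2.** *Let $n\ge2$ and $-1<\alpha<n/2$. Let $\sigma$ be the positive root of $\sigma(\sigma+p)=n-1$, and let $\kappa=\min(\sigma,q)$. For every $u\in H$,*
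$$
\sqrt{A(u)B(u)}-K\,C(u)\ \ge\ \kappa\,d(u)^2\ \ge\ \frac\kappa2\,d_*(u)^2 . \tag{2}
$$
*If $\sigma\le q$, both constants are optimal.*

Since $1+p>n-1$, we have $\sigma<1$. In particular, for $\alpha=0$,
$$
\kappa=\sigma=\frac{\sqrt{n^2+4n-4}-n}{2}=\frac{n-1}{n+\sigma}>\frac13 ,
$$
and (2) gives
$$
\frac{\sqrt{A(u)B(u)}}{K\,C(u)}-1\ \ge\ \frac{\sigma}{n+2}\cdot\frac{d_*(u)^2}{C(u)}\qquad(u\neq0).
$$
This is the stability theorem [DN, Theorem 1.5], with the optimal number $\sigma$ in place of $1/384$. We do not treat the separate Xia-type inequalities [DN, Theorems 1.3 and 1.4].

### Previous work

Cazacu, Flynn and Lam [CFL1] proved $AB\ge K^2C^2$ for $\alpha=0$, using spherical harmonics. Duong and Nguyen proved Theorem 1 by the substitution $u=vU$, several weighted integrations by parts and an optimization over dilations, with a limiting argument at $\alpha=-1$. The simplest earlier proof I know is that of [CFL2], by expanding a square. That paper also finds non-radial extremals in terms of Kummer functions.

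Stability has been proved in the following ways.

* Duong and Nguyen [DN] treat $\alpha=0$. They use spherical harmonics for the odd part of $u$, a Hermite expansion for the even part, and a compactness argument.
* Do, Lam and Lu [DLL] obtain (2) for $\alpha=0$. They expand in spherical harmonics and use the Fourier transform on the resulting radial problems in dimensions $n+2k$.
* Huang and Ye [HY] show, within the same expansion, that these constants are optimal. They also observe that the second inequality in (2) is a general fact about cones.
* Chen [Ch] obtains (2) with weights, using spherical harmonics and a quoted Gaussian-type Poincaré inequality.
* Do, Lam, Lu and Nguyen [DLLN] deduce the case $\alpha=0$ by applying to $\hat u$ the sharp stability theorem for first order Caffarelli–Kohn–Nirenberg inequalities. This reduction is short, but the stability estimate itself comes from that theorem.

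Further refinements appear in [DDLLN].

### What is new

The constants in Theorems 1 and 2 are known. The contribution is one elementary argument, based on inequality (6) below, that proves both theorems from scratch.

For Theorem 1, the proof is two one-line identities and the Cauchy–Schwarz inequality. Equality is read off from a pointwise equation, so no integral is evaluated. There is no substitution, no optimization and no exceptional value of $\alpha$. Compared with [CFL2], the gain here is economy rather than a different mechanism: their extremals are equality cases of the same pairing.

The larger gain is in Theorem 2. All functions with zero spherical means are handled at once, with the optimal constant, by changing one number in the proof of Theorem 1. Radial functions need one pointwise identity. The proof uses no series expansion, change of dimension, Fourier transform, Gaussian Poincaré inequality, first order stability theorem or compactness.

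Inequality (6) also gives the best constant in Theorem 1 in the remaining range $\alpha\le-1$ (Proposition 3). I have not found this in the literature.

Two further debts should be recorded. For $\alpha=0$, a one-dimensional counterpart of (6) for each spherical harmonic appears in [DLL] and [HY]. Step 2 of Section 3 adapts the classical proof of Wirtinger's inequality in [HLP, §7.7].

## 2. Proof of Theorem 1

Integration by parts along rays gives
$$
\int r^{\gamma}Df=-(n+\gamma)\int r^\gamma f\qquad\big(f\in C_c^\infty(\mathbb R^n),\ n+\gamma>0\big). \tag{3}
$$
For $u\in C_c^\infty(\mathbb R^n)$ and $s\in\mathbb R$, put $T_su=Du+(p+s)u$. Using (3) with $\gamma=0$ and with $\gamma=2\alpha$, we get
$$
-\int\Delta u\;T_su=\int\nabla u\cdot\nabla T_su=\int\Big(\tfrac12D|\nabla u|^2+(p+s+1)|\nabla u|^2\Big)=(K+s)\,C(u), \tag{4}
$$
$$
\int r^{2\alpha}(T_su)^2=R(u)+(p+s)\int r^{2\alpha}\big(D(u^2)+(p+s)u^2\big)=R(u)+s(p+s)M(u). \tag{5}
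$$
The Cauchy–Schwarz inequality for $r^{-\alpha}\Delta u$ and $r^\alpha T_su$ therefore says that
$$
\boxed{\ (K+s)^2\,C(u)^2\ \le\ A(u)\,\big(R(u)+s(p+s)M(u)\big),\ } \tag{6}
$$
with equality whenever $\Delta u$ is a constant multiple of $r^{2\alpha}T_su$.

The choice $s=0$ is the inequality of Theorem 1. If $\alpha>-1$, taking the divergence of $\nabla U=-r^{2\alpha}Ux$ gives
$$
-\Delta U=r^{2\alpha}T_0U, \tag{7}
$$
so $U$ gives equality. Only two routine points about the space $H$ remain.

**Passing to the completion.** By (3), $pM(u)=-2\int r^{2\alpha}u\,Du\le2\sqrt{M(u)R(u)}$, so $M\le4B/p^2$. By (6), $KC\le\sqrt{AB}$. Thus all five forms are bounded by a multiple of $A+B$. Elements of $H$ are therefore functions, with derivatives taken on $\mathbb R^n\setminus\{0\}$, and (4)–(6) extend to $H$ by continuity.

**Membership in $H$.** For $v\in C^\infty(\mathbb R^n\setminus\{0\})$, write $N(v)=|v|+r|\nabla v|+r^2|\Delta v|$. Then
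$$
\int\big(r^{2\alpha}+r^{-2\alpha-4}\big)N(v)^2<\infty\quad\Longrightarrow\quad v\in H. \tag{8}
$$
Indeed, take $\eta_j\in C_c^\infty(\mathbb R^n\setminus\{0\})$ equal to $1$ on $\{1/j\le r\le j\}$, with $N(\eta_j)$ uniformly bounded. Then $(A+B)(v-\eta_jv)\to0$ by dominated convergence.

Fix $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ near the origin. For $\alpha>-1$, the function $N(U-\chi)$ is $O(r^q)$ at $0$ and decays faster than any power at infinity. The integrand in (8) is then $O(r^{2\alpha})$ at $0$, which is integrable. Hence $U\in H$. ∎

## 3. Proof of the stability estimate (2)

We use the classical Poincaré inequality on the sphere $S=S^{n-1}$, $n\ge2$:
$$
\int_S|\nabla_Sf|^2\ge(n-1)\int_Sf^2\qquad\text{if } f\in C^1(S),\ \int_Sf=0, \tag{9}
$$
with equality when $f$ is the restriction of a linear function.

Let $Q=A+B-2KC$. By Theorem 1, $Q\ge0$ on $H$. By (4), (5) and (7), $A(U)=B(U)=KC(U)$, so $Q(U)=0$. A null vector of a nonnegative quadratic form lies in its kernel, so
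$$
Q(u-cU)=Q(u)\qquad(u\in H,\ c\in\mathbb R). \tag{10}
$$

Let $u\in C_c^\infty(\mathbb R^n)$, and let $\bar u\in C_c^\infty(\mathbb R^n)$ be its average over rotations. Put $r_0=K^{1/q}$ and $c=\bar u'(r_0)/U'(r_0)$, and write
$$
u-cU=v+w,\qquad v=\bar u-cU,\qquad w=u-\bar u .
$$
Then $w$ has mean zero on every sphere centred at the origin, while $v$ is radial and $v'(r_0)=0$.

**Step 1: $Q(w)\ge2\sigma C(w)$.** Since $r^2|\nabla w|^2=(Dw)^2+|\nabla_Sw|^2$, inequality (9) gives
$$
B(w)\ge R(w)+(n-1)M(w)=R(w)+\sigma(p+\sigma)M(w).
$$
By (6) with $s=\sigma$,
$$
A(w)+B(w)\ge2\sqrt{A(w)B(w)}\ge2(K+\sigma)\,C(w).
$$

**Step 2: $Q(v)\ge2qC(v)$.** Put $F=r^{n-1}v'$ and $t=r^q$. Primes denote derivatives in $r$. Since $\Delta v=r^{1-n}F'$, polar coordinates give
$$
Q(v)-2qC(v)=|S|\int_0^\infty\Big[(rF')^2+\big(t^2-2(K+q)t\big)F^2\Big]r^{-p-1}\,dr. \tag{11}
$$
For $r\ne r_0$, set
$$
y=\frac{qt}{t-K},\qquad \beta=p-t+y .
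$$
(This is $\beta=r\Phi'/\Phi$ for $\Phi=r^p(t-K)U$, the profile that makes (11) vanish.) Using $ry'=qy-y^2$ and $p+q=2K$, we find
$$
\beta(\beta-p)+r\beta'=(t-y)^2-2K(t-y)-y^2=t^2-2Kt-2y(t-K)=t^2-2(K+q)t .
$$
So the integrand in (11) equals
$$
(rF'-\beta F)^2\,r^{-p-1}+\big(\beta F^2r^{-p}\big)' .
$$
The function $\beta F^2r^{-p}$ tends to zero at each end of $(0,r_0)$ and $(r_0,\infty)$:

* At $0$, $\beta$ is bounded and $F=O(r^n+r^p)$, so it is $O(r^{n-2\alpha}+r^p)$.
* At $r_0$, $\beta$ has a simple pole and $F(r_0)=0$.
* For large $r$, $F=cr^pU$ decays faster than any power.

Integrating over the two intervals shows that (11) is nonnegative.

**Step 3: adding and rescaling.** The operators $D$ and $\Delta$ commute with rotations, so $Dw$ and $\Delta w$ have zero spherical means. Also $\nabla v\cdot\nabla w=r^{-1}v'\,Dw$. Hence $v$ and $w$ are orthogonal for each of $A$, $B$ and $C$. By (10) and Steps 1 and 2,
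$$
Q(u)=Q(v)+Q(w)\ge2\kappa\big(C(v)+C(w)\big)=2\kappa\,C(u-cU)\ge2\kappa\,d(u)^2. \tag{12}
$$
The dilation $u\mapsto\lambda^{n/2-1}u(\lambda\,\cdot)$ multiplies $A$ by $\lambda^q$ and $B$ by $\lambda^{-q}$, and preserves $C$ and $d$. So we may assume $A(u)=B(u)$. Then (12) is the first inequality in (2). It extends to $H$ by continuity.

**Step 4: the normalized distance** (as in [HY]). We may assume $C(u)=1$. Let
$$
\rho=\sup\Big\{\int\nabla u\cdot\nabla\varphi:\ \varphi\in E,\ C(\varphi)=1\Big\}\in[0,1].
$$
Since $E$ is closed under multiplication by real numbers, $d(u)^2=1-\rho^2$. Therefore $d_*(u)^2=2-2\rho\le2d(u)^2$. ∎

This completes the proofs of both theorems of Duong and Nguyen.

## 4. Complements

### Optimality in Theorem 2

We exhibit the function found in [HY] and [Ch] as an equality case of (6). Let
$$
a=\frac{p+\sigma+1}{q},\qquad b=\frac{p+2}{q}.
$$
Then $0<a<b$, because $\sigma<1$. Define
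$$
g(z)=\int_0^1e^{-z\tau}\tau^{a-1}(1-\tau)^{b-a-1}\,d\tau,\qquad V(x)=x_1\,g(r^q/q).
$$
Integrating $\partial_\tau\big[e^{-z\tau}\tau^a(1-\tau)^{b-a}\big]$ over $(0,1)$ gives $zg''+(b+z)g'+ag=0$. With $z=r^q/q$, direct differentiation gives
$$
\Delta V=q\,r^{2\alpha}x_1(zg''+bg'),\qquad T_\sigma V=q\,x_1(zg'+ag).
$$
Hence $-\Delta V=r^{2\alpha}T_\sigma V$.

Splitting the integral at $\tau=1/2$ shows that $g^{(j)}(z)=O(z^{-a-j})$ as $z\to\infty$. So $N(V-g(0)x_1\chi)$ is $O(r^{-p-\sigma})$ at infinity, and it is $O(r^{q+1})$ at $0$. By (8), $V\in H$.

On each sphere $V$ is a multiple of $x_1$. Equality therefore holds both in (9) and in (6) with $s=\sigma$, and
$$
\sqrt{A(V)B(V)}-KC(V)=\sigma\,C(V).
$$
Since $V$ is odd and the elements of $E$ are even, $d(V)^2=C(V)$ and $d_*(V)^2=2C(V)$. If $\sigma\le q$, both inequalities in (2) are thus equalities for $V$. ∎

### The best constant for $\alpha\le-1$

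Theorem 1 asserts sharpness only for $\alpha>-1$. A third value of $s$ settles the rest of the range (1).

**Proposition 3.** *Assume (1) and $\alpha\le-1$, so that $n\ge3$. Let $\nu=(n-2)/2$. Then $AR\ge\nu^2C^2$ on $H$, and this constant is sharp. If $\alpha<-1$, it is attained, and $\nu>K$.*

*Proof.* The inequality is (6) with $s=-p$, since $K-p=-\nu$.

Suppose $\alpha<-1$. Then $q<0$, so $K=\nu+q<\nu$. The function
$$
W(x)=\int_{|x|}^\infty\tau^{1-n}e^{\tau^q/q}\,d\tau
$$
satisfies $\Delta W=r^{2\alpha}DW=r^{2\alpha}T_{-p}W$. Moreover, $N(W-W(0)\chi)$ vanishes to infinite order at $0$ and is $O(r^{2-n})$ at infinity. So $W\in H$ by (8), and $W$ gives equality in (6).

Suppose $\alpha=-1$. Take $u=r^{-\nu}\eta(\varepsilon\log r)$ with $0\ne\eta\in C_c^\infty(\mathbb R)$. Then $R(u)=C(u)$, and
$$
\frac{A(u)}{C(u)}=\frac{\int_{\mathbb R}(\nu^2\eta-\varepsilon^2\eta'')^2}{\int_{\mathbb R}(\nu\eta-\varepsilon\eta')^2}\longrightarrow\nu^2\qquad(\varepsilon\to0).
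$$
So the constant is sharp in this case too. ∎
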